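\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathscr{O}}
\newcommand\I{\mathscr{I}}
\newcommand\M{\mathscr{M}}
\newcommand\End{\mathscr{E}nd}
\newcommand\ad{\operatorname{ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Def{\operatorname{Def}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\NS{\operatorname{NS}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\tr{\operatorname{tr}}
\newcommand\OG{\mathrm{OG}_6}

\begin{document}
\title{Lagrangian coverings of O'Grady sixfolds}
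\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective hyperk\"ahler manifold of type $\OG$. We prove that on a generically finite cover of $X$, the symplectic form is pulled back from the cube of a K3 surface. For this deformation type, this proves O'Grady's conjecture on coverings by Lagrangian subvarieties and answers Voisin's question on surface decompositions.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$. Does a general point of $X$ lie on a Lagrangian subvariety? O'Grady has conjectured that it always does (see the introduction of \cite{V3}). Voisin \cite{V2} has asked for a stronger property, \emph{surface decomposability}: some generically finite cover of $X$ should map onto a product of $n$ surfaces, in such a way that the symplectic form becomes a sum of 2-forms coming from the factors.

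Voisin proved this for most of the families which have an explicit construction, and Lagrangian coverings of double EPW cubes are obtained in \cite{FGLZ}; each of these arguments is tied to a particular polarization. Moduli spaces of sheaves on K3 surfaces are also surface decomposable, as a consequence of \cite{O2,V1,SYZ}. Through the constructions of \cite{Fl} and \cite{MRS,FF}, this covers the sixfolds of Kummer type, and those manifolds of type $\OG$ which resolve a locally trivial deformation of O'Grady's singular moduli space. The latter have Picard number at least 2, so the very general polarized manifold of type $\OG$ is left out in every degree.

We prove both properties for \emph{all} projective manifolds of type $\OG$. The decomposition comes from symplectic vector bundles of rank 4 on a K3 surface, equivariant under $(\Z/2)^3$. We show that their second Chern class is represented by three points (\S 2), relate them to O'Grady's sixfold when the surface is a Kummer surface (\S 3), and then reach every polarization by two successive deformations (\S\S 4 and 5).

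\section{The decomposition theorem}
We work over $\C$. The letter $X$ always stands for a projective hyperk\"ahler manifold of type $\OG$, that is, deformation equivalent to the sixfold of \cite{O1}. We write $\sigma_X$ for a symplectic form on $X$ and $q$ for the Beauville--Bogomolov form. The lattice $H^2(X,\Z)$ has signature $(3,5)$, and its monodromy group is the group $\mathrm{O}^+$ of orientation preserving isometries \cite{MR}. The group $\Aut_0(X)$ of automorphisms acting trivially on $H^2(X,\Z)$ deforms with $X$ and is isomorphic to $(\Z/2)^8$; the fixed locus of each nontrivial element has codimension $\geq 4$ \cite{MW}.

\begin{thm*}
There exist a projective K3 surface $Y$ with a symplectic form $\sigma_Y$, a smooth projective variety $\Gamma$, and generically finite surjective morphisms $\varphi:\Gamma\rightarrow X$, $\psi:\Gamma\rightarrow Y^3$ such that
\begin{equation}\label{dec}
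\varphi^*\sigma_X=\psi^*(\mathrm{pr}_1^*\sigma_Y+\mathrm{pr}_2^*\sigma_Y+\mathrm{pr}_3^*\sigma_Y)\,.
\end{equation}
\end{thm*}

The proof will be completed in \S 6. The following consequences are drawn in \cite{V2}, where the terms used are defined.

\begin{cor}
$1)$ $X$ is covered by Lagrangian subvarieties, and also by algebraically coisotropic subvarieties of codimension $1$ and $2$.

$2)$ $X$ admits a triangle variety.
\end{cor}
\pr 1) Take the subvarieties $\varphi(\psi^{-1}(C_1\times\dots\times C_i\times Y^{3-i}))$, where the $C_j$ are general hyperplane sections of $Y$.

2) By the theorem of Bogomolov and Mumford, $Y$ is dominated by an elliptic surface with a section; apply \cite[Example 0.7 and Proposition 0.8]{V2}.\qed

\section{Symplectic bundles and zero-cycles}
Put $G=(\Z/2)^3$. A \emph{$G$-surface} is a projective K3 surface $S$ with a faithful symplectic action of $G$. Each nontrivial element has 8 fixed points, and the stabilizers are cyclic; so there are 56 \emph{special points}, each with a stabilizer of order 2. By the Lefschetz formula, $H^2(S,\Q)^G$ has dimension 8.

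For a $G$-sheaf $V$ we put $H^i_G(V)=H^i(S,V)^G$. Since $K_S$ is equivariantly trivial, these spaces satisfy Serre duality. If $V$ is locally free, the holomorphic Lefschetz formula gives
\begin{equation}\label{RR}
\chi_G(V)=\frac18\Bigl(\chi(V)+\frac14\sum_{p}\tr_p(V)\Bigr)\,,
\end{equation}
where $p$ runs through the special points and $\tr_p(V)$ is the trace on $V_p$ of the involution fixing $p$.

A $G$-bundle $E$ of rank 4 will be called \emph{admissible} if it has a $G$-invariant symplectic form, and
\[c_2(E)=16\,,\qquad \tr_p(E)=0\ \text{ for all special points } p\,,\qquad H^0_G(\End(E))=\C\,.\]
Let $\mathfrak{g}\cong\Sym^2E$ be the bundle of symplectic Lie algebras of $E$. We have $H^0_G(\mathfrak{g})=H^2_G(\mathfrak{g})=0$. Since $\chi(\mathfrak{g})=20-6c_2(E)=-76$ and $\tr_p(\mathfrak{g})=2$, formula (\ref{RR}) gives $\dim H^1_G(\mathfrak{g})=6$.

Let $\pi:S\rightarrow S/G$ be the quotient map, and $Y$ the minimal resolution of $S/G$. It is a K3 surface, and $CH_0(Y)=CH_0(S/G)$; this group is torsion free by Roitman's theorem. Let $o\in CH_0(Y)$ be the class of a point lying on a rational curve. Any product of two divisors is a multiple of $o$ \cite{BV}. We put $c(E)=\frac18\pi_*c_2(E)\in CH_0(Y)_\Q$.

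\begin{prop}\label{three}
If $E$ is admissible, there exist $y_1,y_2,y_3\in Y$ such that $c(E)=y_1+y_2+y_3-o$.
\end{prop}

The analogous statement for simple vector bundles is due to Voisin \cite{V1}; the number of points is then half the dimension of the space of all deformations. Here we want to count only the symplectic deformations, and for this we first pass from $E$ to a bundle of rank 2.

Let $L$ be the pull back of a sufficiently ample line bundle on $S/G$, and put $L^2=8\ell$. Then $H^i_G(E\otimes L)=0$ for $i>0$, and $\dim H^0_G(E\otimes L)=2\ell-1$ by (\ref{RR}). The invariant sections generate the fiber of $E\otimes L$ at a non-special point, and a 2-dimensional subspace of the fiber at a special point. Hence those which vanish nowhere form a nonempty open subset $P$ of $\P^{2\ell-2}$. For $s\in P$, viewed as a subbundle $L^{-1}\subset E$, we put
\[F_s=s^{\perp}/L^{-1}\,.\]
This is a $G$-bundle of rank 2 with trivial determinant. We have $\tr_p(F_s)=-2$, and $c_2(F_s)=c_2(E)+c_1(L)^2$ in $CH_0(S)$. We write $\ad F_s$ for its bundle of traceless endomorphisms.

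\begin{lem}\label{imm}
For every $s\in P$ we have $H^0_G(\ad F_s)=0$, and the Kodaira--Spencer map $T_s(P)\rightarrow H^1_G(\ad F_s)$ is injective.
\end{lem}
\pr Both assertions will come, through Serre duality, from the vanishing of a single $H^2$; this device is due to Tyurin, see \cite[\S 1]{B}. The map $u\mapsto u(s)$ gives an exact sequence
\[0\rightarrow \mathfrak{q}\rightarrow\mathfrak{g}\rightarrow E\otimes L\rightarrow 0\,.\]
Since $H^1_G(E\otimes L)=H^2_G(\mathfrak{g})=0$, we get $H^2_G(\mathfrak{q})=0$, hence $H^0_G(\mathfrak{q}^*)=0$.

The trace form identifies $\mathfrak{q}^*$ with $\mathfrak{g}/\mathfrak{q}^{\perp}$, where $\mathfrak{q}^{\perp}$ is the rank 4 subbundle $s\cdot E$ of $\Sym^2E$. Let $\mathfrak{p}\subset\mathfrak{g}$ be the stabilizer of the line $L^{-1}$; it has rank 7. The elements of $\mathfrak{q}^{\perp}$ map $s^\perp$ into $L^{-1}$, so $\mathfrak{q}^{\perp}$ is the kernel of the surjection $\mathfrak{p}\rightarrow\ad F_s$. Thus we have an exact sequence
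\[0\rightarrow \ad F_s\rightarrow \mathfrak{q}^*\rightarrow (E\otimes L)/\O_S\,s\rightarrow 0\,.\]
It follows that $H^0_G(\ad F_s)=0$, and that the coboundary map is injective on $T_s(P)=H^0_G(E\otimes L)/\C s$.

Up to sign, this coboundary is the Kodaira--Spencer map. Indeed, write a tangent vector $\dot s$ locally as $u_i(s)$ with $u_i\in\mathfrak{g}$. The symplectic automorphisms $1+\varepsilon u_i$ trivialize locally the first order deformation $F_{s+\varepsilon\dot s}$, whose class is therefore given by the action of $u_i-u_j\in\mathfrak{p}$ on $F_s$.\qed

\medskip
\noindent\textit{Proof of Proposition \ref{three}} : Let $L'$ be the pull back of another line bundle on $S/G$, sufficiently ample with respect to the bounded family $(F_s)_{s\in P}$, and put $L'^2=8\ell'$. Then $H^i_G(F_s\otimes L')=0$ for $i>0$, and $\dim H^0_G(F_s\otimes L')=\ell'-\ell-5$ by (\ref{RR}).

Near a special point the invariant sections of $F_s\otimes L'$ are the odd maps $\C^2\rightarrow\C^2$, and the global ones realize all linear terms. So a general invariant section $s'$ vanishes along a reduced scheme $Z$ which contains the 56 special points. Since $Z$ has length $16+8\ell+8\ell'$, the rest of $Z$ consists of $k:=\ell+\ell'-5$ free orbits. They define a point $z$ of the symmetric product $Y^{(k)}$. The singular points of $S/G$ have class $o$, so pushing forward the equality $[Z]=c_2(F_s\otimes L')$ gives
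\begin{equation}\label{z}
z=c(E)+(k-2)\,o\quad\text{in } CH_0(Y)_\Q\,.
\end{equation}
The pairs $(s,s')$, both taken up to scalars, form a variety of dimension $(2\ell-2)+(\ell'-\ell-6)=k-3$.

We claim that the map $(s,s')\mapsto z$ has finite fibers. Consider the Koszul sequence
\[0\rightarrow\O_S\xrightarrow{\ s'\ }F_s\otimes L'\rightarrow \I_Z\otimes L'^{\otimes 2}\rightarrow 0\,.\]
It gives $H^1_G(\I_Z\otimes L'^{\otimes 2})\cong H^2_G(\O_S)=\C$, so by duality $\Ext^1(\I_Z\otimes L'^{\otimes 2},\O_S)^G$ is a line. Thus $Z$ determines the pair $(F_s,\C s')$ up to isomorphism. By Lemma \ref{imm} only finitely many $s$ give the same $G$-bundle $F_s$, and the automorphisms of $F_s$ are scalar. This proves the claim.

We have obtained a subvariety of $Y^{(k)}$ of dimension $k-3$ whose points are rationally equivalent in $Y$. By \cite[Theorem 2.1]{V1}, the cycles in such a subvariety are rationally equivalent to $y_1+y_2+y_3+(k-3)\,o$ for some $y_i\in Y$. We conclude by (\ref{z}).\qed

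\medskip
Let $H$ be a $G$-invariant ample class on $S$. A $G$-bundle will be called \emph{stable} if its $G$-subsheaves of smaller positive rank have smaller slope. In the moduli space of stable $G$-bundles, the admissible ones form a union of connected components of the fixed locus of $E\mapsto E^*$. By a \emph{component of $(S,H)$} we mean one of these finitely many components.

Such a component $M$ is smooth of dimension 6, with tangent space $H^1_G(\mathfrak{g})$. Serre duality defines a nondegenerate 2-form $\sigma_M$ on $M$ \cite{Muk}. Up to a constant factor, $\sigma_M$ is the form induced from $\sigma_Y$ by the family of zero-cycles $c(E)$ (see \cite[\S 10.3]{HL}, \cite[\S 1]{O2}). In particular it extends holomorphically to any smooth compactification of $M$.

\begin{cor}\label{dom}
If $X$ admits a dominant rational map to a component $M$ of $(S,H)$, the Theorem holds for $X$, with $Y$ the minimal resolution of $S/G$. Moreover the transcendental Hodge structures $H^2_{\rm tr}(X,\Q)$ and $H^2_{\rm tr}(S,\Q)$ are isomorphic.
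\end{cor}
\pr Let $x\mapsto E_x$ be the given map, defined on an open subset $U$ of $X$. The pull back of $\sigma_M$ is a nonzero holomorphic 2-form on $X$. The condition $c(E_x)=y_1+y_2+y_3-o$ defines a countable union of closed subvarieties of $U\times Y^3$. By Proposition \ref{three} one of them dominates $U$. We cut it down to dimension 6, and take for $\Gamma$ a resolution of its closure. Mumford's theorem \cite{Mum} gives (\ref{dec}) for a suitable choice of $\sigma_Y$. Since $\varphi^*\sigma_X^3\neq0$, the morphism $\psi$ is generically finite, hence surjective.

The smallest Hodge substructure of $H^2(\Gamma,\Q)$ containing the form (\ref{dec}) is isomorphic both to $H^2_{\rm tr}(X,\Q)$ and to $H^2_{\rm tr}(Y,\Q)\cong H^2_{\rm tr}(S,\Q)$.\qed

\section{The Kummer case}
\begin{prop}\label{kum}
There exist a polarized $G$-surface $(S,H)$, a manifold $X$ of type $\OG$ and a subgroup $\Pi$ of $\Aut_0(X)$ such that $X/\Pi$ is birational to a component of $(S,H)$.
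\end{prop}

We use the original construction of \cite{O1}. Let $A$ be the Jacobian of a genus 2 curve, with $\NS(A)=\Z$. The moduli space of semistable sheaves on $A$ of rank 2 with $c_1=0$, $c_2=2$ has dimension 10, and is fibered over $A\times\hat A$ by the sum of $c_2$ and the determinant. Let $K$ be the fiber over $(0,0)$, and $X$ its symplectic resolution. The group $\Aut_0(X)$ is $A[2]\times\hat A[2]$, acting by translations $\tau_a$ and tensor products, and the involution $-1$ of $A$ acts trivially on $K$ \cite{MW}. On any abelian surface we denote this involution by $\iota$. Stability of vector bundles will mean slope stability.

\begin{lem}\label{gen}
A general point of $K$ is a stable vector bundle $F$, with the following properties.

$1)$ The bundle $\ad F$ is stable, and is not isomorphic to $\tau_a^*\ad F$ for any $a\neq0$.

$2)$ There is an isomorphism $u:F\rightarrow\iota^*F$ of determinant $1$, such that $u_{-x}u_x=-1$ for all $x\in A$ and $\tr u_x=0$ for $x\in A[2]$.
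\end{lem}
\pr A general $F\in K$ is locally free \cite{O1}. A line bundle of degree 0 has $\chi=0>\frac12\chi(F)$, so it cannot be contained in $F$; thus $F$ is stable.

1) If $\tau_a^*F\cong F\otimes\alpha$ with $\alpha\in\hat A$, then $(a,\alpha)$ lies in $A[2]\times\hat A[2]$. This group acts faithfully on $K$ and $F$ is general, so $(a,\alpha)=(0,0)$. The bundle $\ad F$ is polystable of rank 3. If it were not stable it would have a summand $\alpha\in\hat A$, giving a traceless isomorphism $F\otimes\alpha\cong F$, which is impossible.

Next, suppose $\ad F'\cong\ad F$ for some rank 2 bundle $F'$ with trivial determinant. Since $\ad F$ is simple, the isomorphism can be scaled to become an isometry of determinant 1. Hence $\P(F')\cong\P(F)$, so that
\begin{equation}\label{ad}
\ad F'\cong\ad F\ \Longrightarrow\ F'\cong F\otimes\alpha\ \text{ for some }\alpha\in\hat A[2]\,.
\end{equation}
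Applying this to $F'=\tau_a^*F$ gives 1).

2) Choose an isomorphism $u:F\rightarrow\iota^*F$ of determinant 1; then $u_{-x}u_x$ is a constant, equal to $\pm1$. The involution $\iota$ acts trivially on the 6-dimensional subspace $T_F(K)$ of $H^1(\End(F))$, and by $-1$ on the 4-dimensional quotient. The holomorphic Lefschetz formula for $\End(F)$ therefore reads
\[1-(6-4)+1=\frac14\sum_{x\in A[2]}|\tr u_x|^2\,.\]
So $\tr u_x=0$ for $x\in A[2]$, and this forces $u_x^2=-1$.\qed

\medskip
\noindent\textit{Proof of Proposition \ref{kum}} : a) Fix a point $\epsilon\in A$ of order 2, and let $\varpi:A\rightarrow A_1=A/\langle\epsilon\rangle$ be the quotient map. For $F$ general in $K$, let $\Nm F$ be the rank 4 bundle on $A_1$ whose fiber at $\varpi(x)$ is $F_x\otimes F_{x+\epsilon}$. Its pull back $F\otimes\tau_\epsilon^*F$ is polystable, and simple by Lemma \ref{gen}; so $\Nm F$ is stable. It has Chern character $(4,0,-4)$, and the symplectic form of $F$ induces on it a nondegenerate symmetric form.

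The isomorphism $u\otimes u$ is an $\iota$-linearization of $\Nm F$. Let us compute its trace at a point $y=\varpi(x)$ of $A_1[2]$. If $2x=0$, it is $\tr u_x\cdot\tr u_{x+\epsilon}=0$. If $2x=\epsilon$, the two factors $F_x$ and $F_{-x}$ are exchanged, and the trace is $\tr(u_{-x}u_x)=-2$.

\smallskip
b) Let $V$ be the Fourier--Mukai transform of $\Nm F$, that is, the bundle on $\hat A_1$ with fibers $V_\beta=H^1(A_1,\Nm F\otimes\beta)$. It has Chern character $(4,0,-4)$ and is simple. It is polystable because the transform preserves anti-self-dual connections \cite[\S 3.2]{DK}. Hence it is stable.

The bundle $V$ inherits an $\iota$-linearization. Serre duality gives a perfect pairing $V\otimes\iota^*V\rightarrow\O$, and thus a nondegenerate bilinear form on $V$. For $\beta\in\hat A_1[2]$, the Lefschetz formula and a) give
\[\tr(\iota\,|\,V_\beta)=\frac12\sum_{y\in A_1[2]\smallsetminus\varpi(A[2])}e(y,\beta)\,,\]
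where $e$ is the Weil pairing. Let $\eta\in\hat A_1[2]$ be the point such that $e(\cdot,\eta)$ has kernel $\varpi(A[2])$. The trace is $4$ for $\beta=0$, $-4$ for $\beta=\eta$, and $0$ at the other 14 points.

In particular $\iota$ acts trivially on $V_0$. So our bilinear form is given on $V_0$ by the cup-product, which is skew-symmetric. Since $V$ is simple, all bilinear forms on $V$ are proportional; therefore ours is everywhere skew-symmetric and $\iota$-invariant.

We now replace $V$ by its tensor product with the 2-torsion line bundle defined by a fixed point $y_0$ of $A_1[2]\smallsetminus\varpi(A[2])$. This multiplies the trace at $\beta$ by $e(y_0,\beta)$. So $\iota$ now acts trivially on $V_0$ and $V_\eta$, and with trace 0 at the other 14 points.

\smallskip
c) Put $A_2=\hat A_1/\langle\eta\rangle$. Multiplication by 2 induces an isogeny $\nu:A_2\rightarrow\hat A_1$, with kernel $G\cong(\Z/2)^3$, and $\nu^{-1}\{0,\eta\}=A_2[2]$. Let $S$ be the Kummer K3 surface of $A_2$; the translations by $G$ make it a $G$-surface.

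Since $\iota$ acts trivially on the fibers of $\nu^*V$ over $A_2[2]$, this bundle descends to $A_2/\iota$. Let $E_F$ be its pull back to $S$. It is a $G$-bundle with an invariant symplectic form, and $c_2(E_F)=\frac12\cdot8\cdot4=16$. A fixed point of $g\in G\smallsetminus\{0\}$ on $S$ is the image of a point $x\in A_2$ with $2x=g$, and $g$ acts on the fiber of $E_F$ as $\iota$ acts on $V_{\nu(x)}$. Since $\nu(x)\notin\{0,\eta\}$, the trace is zero.

Let $H_0$ be the pull back to $S$ of an ample class on $A_2/\iota$. Since $V$ is stable, every $G$-subsheaf of $E_F$ of rank 1, 2 or 3 has $H_0$-degree $\leq-1$. The degrees of these subsheaves with respect to an invariant ample class $H_1$ are bounded above. So $E_F$ is stable for $H=mH_0+H_1$ with $m\gg0$. In particular $E_F$ is admissible, and by openness of stability $F\mapsto E_F$ defines a rational map from $K$ to a component $M$ of $(S,H)$.

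\smallskip
d) Suppose $E_F\cong E_{F'}$ as $G$-bundles, where $F$ and $F'$ satisfy Lemma \ref{gen}. Reversing the construction, we get $\Nm F\cong\Nm F'$. Pulling back to $A$ and taking $\bigwedge^2$ gives
\[\ad F\oplus\tau_\epsilon^*\ad F\cong\ad F'\oplus\tau_\epsilon^*\ad F'\,.\]
By (\ref{ad}), $F$ and $F'$ lie in the same orbit of $\Aut_0(X)$. Therefore the map $X\dashrightarrow M$ is dominant, and $\C(M)$ contains the field of invariants of $\Aut_0(X)$ in $\C(X)$. By Galois theory, $\C(M)=\C(X)^{\Pi}$ for a subgroup $\Pi$.\qed

\section{Deformations}
Let $M$ be a component of $(S,H)$. Even if there is no universal bundle $\mathscr{E}$ on $M\times S$, the bundle $\End(\mathscr{E})$ is well defined. We get a homomorphism
\[\lambda:\NS(S)^G\rightarrow\Pic(M)\,,\qquad \lambda(D)=(\mathrm{pr}_M)_*\bigl(c_2(\End(\mathscr{E}))\cdot D\bigr)\,.\]

Let $(S_t,H)_{t\in T}$ be a family of polarized $G$-surfaces over a smooth connected variety, with $S_0=S$. We choose it so that the period map is a local isomorphism to the 5-dimensional period domain of $H^\perp\subset H^2(S,\Q)^G$. The relative moduli space of stable admissible bundles is smooth over $T$, since $H^2_G(\mathfrak{g})=0$. Let $\M$ be its connected component containing $M$.

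\begin{lem}\label{bdry}
$\M$ is an open subset of a normal variety $\overline{\M}$, projective over $T$, such that $\overline{\M}\smallsetminus\M$ meets each fiber in dimension $\leq4$. A positive multiple of $\lambda(H)$ extends to a relatively ample line bundle on $\overline{\M}$.
\end{lem}
\pr a) Let $\M^c$ be the normalization of the closure of $\M$ in the relative moduli space of Gieseker semistable $G$-sheaves, which is projective over $T$ \cite{Ni}. Let $\mathscr{F}$ be such a sheaf. Take a Jordan--H\"older filtration of $\mathscr{F}$ by saturated $G$-subsheaves, for slope stability. Put $E_0=(\operatorname{gr}\mathscr{F})^{**}$, and let $Z$ be the zero-cycle of $E_0/\operatorname{gr}\mathscr{F}$. If we forget the action of $G$, then $\mathscr{F}$ is slope semistable and $E_0$ is polystable, because the Harder--Narasimhan filtration and the socle are $G$-invariant.

We use the results of Le Potier and Li \cite[\S 8.2, Theorem 8.2.11]{HL}. A positive multiple of $\lambda(H)$ extends to a semi-ample determinant line bundle on $\M^c_t$, which defines a morphism whose fibers are the sets of sheaves with the same underlying pair $(E_0,Z)$. Semi-ampleness is obtained by restricting to a general curve in $|mH|$ and pulling back sections from the moduli space of semistable bundles on that curve. As the curve can be moved with $t$, it holds relatively over $T$.

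Let $\M^c\rightarrow\overline{\M}$ be the corresponding contraction with connected fibers. A vector bundle has only finitely many $G$-linearizations up to isomorphism, so the points of $\M$ are isolated in their fibers. By Zariski's main theorem $\M$ is open in $\overline{\M}$. It remains to prove that on a given surface $S_t$, the pairs $(E_0,Z)$ coming from $\M^c\smallsetminus\M$ form countably many families of dimension $\leq4$.

\smallskip
b) We first show that $E_0$ has an invariant symplectic form. We may assume that $\mathscr{F}$ is the special member of a flat family over a smooth curve, whose general member lies in $\M$. Let $C\subset S_t$ be the pull back of a general curve in $S_t/G$, with $C\in|mH|$ and $m\gg0$. It avoids $Z$ and the special points, $E_{0|C}$ is polystable \cite[Theorem 7.3.5]{HL}, and $C$ deforms to the nearby surfaces.

By restriction and descent we get a family of semistable bundles on the curves $C/G$. Its general member is symplectic, and the graded bundle of its special member is the descent of $E_{0|C}$. By semistable reduction for $\mathrm{Sp}_4$-bundles on curves \cite[Theorem II.4]{Fa}, this is also the graded bundle of a semistable symplectic bundle. It is therefore symplectic, as one sees by induction: a stable subbundle of degree 0 is either isotropic or an orthogonal summand. For $m\gg0$ the invariant form so obtained on $E_{0|C}$ extends to $E_0$. The extension is nondegenerate because $\det E_0$ is trivial.

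\smallskip
c) Put $c=c_2(E_0)=16-\deg Z$. The cycle $Z$ is a sum of free orbits, of degree 8, and of special orbits, of degree 4. So it depends on at most $z:=2\lfloor(16-c)/8\rfloor$ parameters, and $z\leq 4-c/4$. Since $E_0$ is symplectic, it has no stable summand of rank 3, and we are in one of the following cases.

$\bullet$ $E_0$ is stable. Then $Z\neq0$, since $\M$ is closed in the locus of stable $G$-bundles; so $c\leq12$. We have $\tr_p(\Sym^2E_0)=\frac12(\tr_p(E_0)^2+4)\geq2$, hence $\dim H^1_G(\Sym^2E_0)\leq 3c/4-6$ by (\ref{RR}). The total number of parameters is at most $c/2-2\leq4$.

$\bullet$ $E_0=W\oplus W^*$ with $W$ stable of rank 2. We have $c=2c_2(W)-c_1(W)^2$, and $c_1(W)^2\leq0$ by the Hodge index theorem. Since $\tr_p(\End(W))\geq0$, formula (\ref{RR}) gives
\[d:=\dim H^1_G(\End(W))\leq 1+\tfrac18\bigl(4c_2(W)-c_1(W)^2\bigr)\leq 1+c/4\,.\]
Thus $d+z\leq5$. But $z$ is even, and so is $d$ because Serre duality is an alternating form on $H^1_G(\End(W))$. Hence $d+z\leq4$.

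$\bullet$ $E_0$ is a sum of line bundles and of stable symplectic bundles $W$ of rank 2. The line bundles are rigid. For such a $W$ we have $\tr_p(W)=\pm2$, so $\dim H^1_G(\End(W))=c_2(W)/2-6$. Each summand has $\mathrm{ch}_2\leq0$ by the Bogomolov inequality, so there is at most one $W$, and then $12\leq c_2(W)\leq c$. The total number of parameters is at most 2 if $W$ occurs, and at most $z\leq4$ otherwise.\qed

\begin{lem}\label{flat}
The fiber $\overline{\M}_0$ is normal, and $\overline{\M}$ is flat over $T$ along it. The closure $\overline{M}$ of $M$ in $\overline{\M}_0$ is a projective symplectic variety, and $\overline{M}\smallsetminus M$ has codimension $\geq2$.
\end{lem}
\pr We shrink $T$ freely around $0$. Choose smooth subvarieties $\{0\}=T_0\subset T_1\subset\dots\subset T_5=T$ with $\dim T_i=i$, and let $\mathscr{N}_i$ be the normalization of $\overline{\M}\times_TT_i$. Its components have dimension $\geq6+i$. By Lemma \ref{bdry}, the complement in $\mathscr{N}_i$ of the smooth open subset $\M\times_TT_i$ has codimension $\geq2$. So the cube of the relative symplectic form trivializes $K_{\mathscr{N}_i}$. Since the symplectic form of $\M_0$ extends to any resolution of $\mathscr{N}_0$, the latter has symplectic, hence canonical, singularities.

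Now $\mathscr{N}_{i-1}$ is the normalization of a reduced Cartier divisor $D_i\subset\mathscr{N}_i$, which is smooth in codimension 1. If $\mathscr{N}_{i-1}$ is klt, inversion of adjunction shows that $(\mathscr{N}_i,D_i)$ is plt near $D_i$; then $D_i$ is normal and $\mathscr{N}_i$ is klt near $D_i$ \cite[Theorems 4.9 and 4.16]{K}. By induction $D_i=\mathscr{N}_{i-1}$ for all $i$. Thus local coordinates on $T$ form a regular sequence on $\overline{\M}=\mathscr{N}_5$, which cuts out $\mathscr{N}_0$.\qed

\medskip
By a \emph{type} we mean an irreducible component $\mathfrak{M}$ of the moduli space of polarized manifolds of type $\OG$; it has dimension 5. A class $h\in\NS(X)_\Q$ lying in the positive cone determines a type, namely that of the very general small deformations of $(X,h)$. It does not change if we replace $X$ by a birational hyperk\"ahler model.

We say that $\mathfrak{M}$ is \emph{good} if there exist, over a smooth irreducible variety $B$, a family $(X_b,h)$ which dominates $\mathfrak{M}$ and a family of polarized $G$-surfaces $(S_b,H)$, with the following property: for each $b\in B$, the quotient of $X_b$ by a subgroup of $\Aut_0(X_b)$ is birational to a component of $(S_b,H)$.

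\begin{prop}\label{def}
Assume that a component $M$ of $(S,H)$ is birational to $X/\Pi$, with $\Pi\subset\Aut_0(X)$.

$1)$ After replacing $X$ by a birational hyperk\"ahler model, the map $X/\Pi\dashrightarrow\overline{M}$ is a morphism, and an isomorphism over $M$.

$2)$ Let $h\in\NS(X)_\Q$ be the pull back of the ample class $\lambda(H)$ of $\overline{M}$. The type of $(X,h)$ is good.
\end{prop}
\pr 1) Let $M'\rightarrow\overline{M}$ be a $\Q$-factorial terminalization \cite{BCHM}; it is an isomorphism over $M$. Since $\Pi$ acts freely outside codimension 4, $X/\Pi$ is terminal with trivial canonical class. So $M'$ and $X/\Pi$ are isomorphic in codimension 1.

Let $X'$ be the normalization of $M'$ in $\C(X)$. The covering $X'\rightarrow M'$ is \'etale in codimension 1, so $X'$ is terminal with trivial canonical class, and isomorphic to $X$ in codimension 1. Since $\Pi$ acts trivially on its divisor class group, $X'$ is $\Q$-factorial. Thus $X'$ is a minimal model of $X$, and is therefore a smooth hyperk\"ahler manifold \cite[\S 6]{GLR}. We replace $X$ by $X'$, so that $M'=X/\Pi$.

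\smallskip
2) The class $h$ is nef and big. The action of $\Pi$ extends to the universal deformation of $X$. The resulting map of Kuranishi spaces $\Def(X)\rightarrow\Def(M')$ is an isomorphism: indeed $\Def(X)$ is smooth, and the tangent space to $\Def(M')$ is $H^1(M'_{\rm reg},T_{M'})=H^1(X,T_X)^\Pi=H^1(X,T_X)$. By \cite[Theorem 1]{Na} there is a finite surjective map $\Def(M')\rightarrow\Def(\overline{M})$, covered by birational morphisms between the fibers of the universal families.

By Lemma \ref{flat}, over a small analytic neighborhood of $0$ in $T$, a connected component of $\overline{\M}$ is a flat deformation of $\overline{M}$. Therefore, for each $t$ near $0$, some component of $(S_t,H)$ is birational to $X_t/\Pi$, where $X_t$ is a small deformation of $X$. The class $h$ remains algebraic on $X_t$, since $\lambda(H)$ extends to $\overline{\M}$; in particular $X_t$ is projective.

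By Corollary \ref{dom} we have $H^2_{\rm tr}(X_t,\Q)\cong H^2_{\rm tr}(S_t,\Q)$. For very general $t$ this space has dimension 7, so $X_t$ has Picard number 1 and defines a point of the type $\mathfrak{M}$ of $(X,h)$. These points are not contained in a countable union of proper subvarieties of $\mathfrak{M}$. For otherwise, there being only countably many rational linear maps, the periods of the very general $S_t$ would lie in a countable union of analytic sets of dimension $\leq4$.

Finally, each $X_t$, together with $(S_t,H)$, the group $\Pi$ and the birational map, is defined over a finitely generated field. So it belongs to one of countably many irreducible algebraic families of such data. One of these families must dominate $\mathfrak{M}$.\qed

\section{Change of polarization}
Propositions \ref{kum} and \ref{def} provide one good type. To get the others we specialize to a surface on which stability does not depend on the polarization.

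\begin{lem}\label{rank2}
In the situation of Proposition \ref{def}, assume that $\NS(X)$ and $N:=\NS(S)^G$ have rank $2$, and that $N$ contains no class $\xi\neq0$ with $-128\leq\xi^2\leq0$. Then for every $h\in\NS(X)_\Q$ in the positive cone, the type of $(X,h)$ is good.
\end{lem}
\pr Let $H'$ be a class in the positive cone of $N$. If $H'$ were not ample, some $(-2)$-curve $R$ would be orthogonal to a point of the segment $[H,H']$. The nonzero class $\xi=\sum_{g\in G}gR$ would then satisfy $-128\leq\xi^2<0$. So $H'$ is ample.

Suppose that an admissible bundle $E$ is stable for one of $H,H'$ but not for the other. Then for some point of the segment, $E$ is an extension of two semistable $G$-sheaves of slope 0, of ranks $r$ and $4-r$, with first Chern classes $\pm\xi\neq0$ (cf.\ \cite[\S 4.C]{HL}). The Bogomolov inequality gives
\[-16=\mathrm{ch}_2(E)\leq\Bigl(\frac1{2r}+\frac1{2(4-r)}\Bigr)\xi^2\leq\frac12\xi^2<0\,,\]
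which is again excluded. Thus $(S,H)$ and $(S,H')$ have the same components.

The lattice $N$ is indefinite and anisotropic, so it has an isometry of infinite order. A power of it preserves the positive cone and acts trivially on $N^*/N$. Extended by the identity on $N^\perp$, this gives a Hodge isometry of $H^2(S,\Z)$ which commutes with $G$ and maps $H$ to an ample class. By the Torelli theorem it comes from an automorphism $\theta$ of $S$ commuting with $G$. Replacing $\theta$ by a power, we can assume that $E\mapsto\theta^*E$ preserves $M$. The eigenlines of $\theta$ in $N_{\mathbb{R}}$ are the two isotropic lines, so $\theta$ acts irreducibly on $N_\Q$.

The map $\lambda:N_\Q\rightarrow\Pic(M)_\Q$ is $\theta$-equivariant. It is nonzero, because $\lambda(H)$ is ample on $\overline{M}$ and $\overline{M}\smallsetminus M$ has codimension $\geq2$. Hence it is injective. On the other hand we can view $M$ as an open subset of $X/\Pi$ by Proposition \ref{def}, so $\Pic(M)_\Q$ is a quotient of $\NS(X)_\Q$. Comparing dimensions, we get isomorphisms
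\[N_\Q\xrightarrow{\ \sim\ }\Pic(M)_\Q\xleftarrow{\ \sim\ }\NS(X)_\Q\,,\]
and the complement of $M$ in $X/\Pi$ has codimension $\geq2$.

The inverse image of $M$ in $X$ is then simply connected, and \'etale over $M$ by purity. So $\theta$ lifts to a birational automorphism of $X$, which preserves $q$. Since the $\theta$-invariant quadratic forms on $N_\Q$ are proportional, and $\lambda(H)$ is nef and big on $X$, the above isomorphisms identify the two positive cones. Therefore $h$ is proportional to $\lambda(H')$ for some ample class $H'\in N$, and we can apply Proposition \ref{def} to $M$, viewed as a component of $(S,H')$.\qed

\begin{prop}\label{all}
Every type is good.
\end{prop}
\pr a) Let $\Lambda$ be the $\OG$ lattice, and fix a connected component of the moduli space of marked manifolds. A class $h\in\Lambda$ with $q(h)>0$ determines a type $\mathfrak{M}(h)$, which depends only on the orbit of $h$ under $\mathrm{O}^+(\Lambda)$. All types arise in this way, and the period map identifies $\mathfrak{M}(h)$ with a Zariski open subset of an arithmetic quotient of the period domain of $h^\perp$ \cite[\S\S 7, 8]{Ma}.

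Choose $h$ such that $\mathfrak{M}(h)$ is good, and let $(X_b,h)$, $(S_b,H)$ be the corresponding families. We mark them over the universal cover $\tilde B$ of $B$. For very general $b$ we have $H^2_{\rm tr}(X_b,\Q)=h^\perp$. By Corollary \ref{dom} and the Baire theorem, there is a linear isomorphism
\[j:h^\perp\otimes\Q\xrightarrow{\ \sim\ } H^\perp\cap H^2(S_b,\Q)^G\,,\]
independent of $b\in\tilde B$, which maps the period of $X_b$ to that of $S_b$ for all $b$. It sends an open subset of one period quadric into the other, so it multiplies the quadratic form by a constant $\gamma\in\Q^*$.

\smallskip
b) Let $h'\in\Lambda$ with $q(h')>0$; we want to prove that $\mathfrak{M}(h')$ is good. We may assume that $h'$ is not proportional to $h$. The lattice $h'^\perp$ is indefinite of rank 7, so its isotropic vectors are Zariski dense in the isotropic cone. Choose one of them, $f$, such that $(f,h)>0$ and $h,h',f$ are linearly independent. For $n\in\Z$, the Eichler transvection defined by $f$ and $-nh'$ maps $h'$ to $h'+nq(h')f$. So after replacing $f$ by $q(h')f$, all the classes $h_n=h'+nf$ lie in the orbit of $h'$. Put
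\[a=q(h)\,,\qquad a'=q(h')\,,\qquad m_n=(h,h_n)=m_0+n(h,f)\,,\qquad e_n=ah_n-m_nh\,.\]
Then $e_n\in h^\perp$ and $q(e_n)=a(aa'-m_n^2)$. Since the coefficient of $h'$ in $e_n$ is $a$, the divisibility of $e_n$ as an element of the group $\Lambda$ is bounded independently of $n$.

For each integer $r$ with $1\leq r\leq128$, the negative number $-rH^2$ is not a square in the real field $\Q(\sqrt{aa'})$. Hence there are infinitely many primes modulo which $aa'$ is a nonzero square and $-rH^2$ is not a square. We choose such a prime $p_r$, all the $p_r$ being distinct. We take them so large that $2$, $a$, $(h,f)$, $H^2$ and $\gamma$ are $p_r$-adic units, that $j$ is an isomorphism of the underlying $\Z_{p_r}$-lattices, and that no $e_n$ is divisible by $p_r$. By the Chinese remainder theorem, there are infinitely many $n>0$ such that each $p_r$ divides $m_n^2-aa'$ exactly once.

\smallskip
c) As $n$ grows, the square of the primitive vector on the line $\Q e_n$ tends to $-\infty$. Therefore the hyperplanes $e_n^\perp$ define infinitely many divisors in the arithmetic quotient, and for $n$ large the corresponding divisor meets a Zariski open subset contained in the image of $B$. Fix such an $n$ as in b), with $m_n>0$. After applying to $h_n$ and $e_n$ a monodromy operator fixing $h$, we find $b\in\tilde B$ such that $\NS(X_b)_\Q$ is spanned by $h$ and $e_n$.

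The lattice $N=\NS(S_b)^G$ has then rank 2, and $N\otimes\Z_{p_r}$ has the orthogonal basis $(H,j(e_n))$. The square of $j(e_n)$ has $p_r$-adic valuation 1. It follows that $N$ is anisotropic, and that $H^2\cdot\xi^2$ is a square modulo $p_r$ for every $\xi\in N$; in particular $\xi^2\neq-r$. So Lemma \ref{rank2} applies to $X_b$. Since $m_n>0$, the class $h_n$ lies in the positive cone of $X_b$. Hence $\mathfrak{M}(h_n)=\mathfrak{M}(h')$ is good.\qed

\section{End of the proof}
Let $X$ be a projective manifold of type $\OG$, and $h$ an ample class on $X$. By Proposition \ref{all} its type is good; let $B$ be the base of the corresponding families, and $Y_b$ the minimal resolution of $S_b/G$. Corollary \ref{dom} gives for each $b$ a subvariety $\Gamma_b\subset X_b\times Y_b^3$, generically finite over both factors and satisfying (\ref{dec}). After a dominant base change, we can assume that the $\Gamma_b$ form a flat family, with constant degrees over $X_b$ and $Y_b^3$. They identify the local system $h^\perp$ with a sub-local system of $H^2(Y_b,\Q)$, whose orthogonal consists of algebraic classes.

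Since $B$ dominates the type of $(X,h)$, there is a polarized family $(X_t)$ over a smooth curve $\Delta$, with $X_0=X$, whose restriction to $\Delta\smallsetminus\{0\}$ is induced by a map to $B$. By what we just said, the monodromy of $H^2(Y_t,\Q)$ around $0$ is finite. So after a finite base change, and replacing $\Delta$ by a disc, the family $(Y_t)$ can be completed by a bimeromorphic modification to a smooth family of K3 surfaces \cite{PP}. The surface $Y_0$ is projective, since it carries a line bundle of positive square.

Choose relative symplectic forms $\sigma_{X_t}$ and $\sigma_{Y_t}$ over $\Delta$. For $t\neq0$ we have on $\Gamma_t$
\[\varphi^*\sigma_{X_t}=v(t)\,\psi^*\Bigl(\sum_i\mathrm{pr}_i^*\sigma_{Y_t}\Bigr)\,,\]
where $v$ is holomorphic on $\Delta\smallsetminus\{0\}$. Integrating $\varphi^*(\sigma_{X_t}\bar\sigma_{X_t})^3$ over $\Gamma_t$ shows that $|v|$ and $|v|^{-1}$ are bounded near $0$. So $v$ extends to a unit, and we can assume $v=1$.

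Consider the normalization of the closure of the family $(\Gamma_t)$. After a further base change its central fiber is reduced, and one of its components $\Gamma_0$ dominates $X$. The family is smooth over $\Delta$ at the general point of $\Gamma_0$, so (\ref{dec}) holds on $\Gamma_0$ by continuity. Since $\varphi^*\sigma_X^3\neq0$, the map $\Gamma_0\rightarrow Y_0^3$ is generically finite and surjective. Taking for $\Gamma$ a resolution of $\Gamma_0$ proves the Theorem.\qed

\medskip
\noindent\emph{Remark}$.-$ Proposition \ref{three} concerns rational equivalence on $Y$, not on $X$. We do not prove that $c(E_x)$ determines the class of $x$ in $CH_0(X)$, so the argument does not show that $X$ contains a Lagrangian subvariety all of whose points are rationally equivalent.

\end{document}
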